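\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wt}{\widetilde}
\renewcommand{\epsilon}{\varepsilon}

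\title{Flexibility of orthogonal coordinate systems.\\
Approximation of arbitrary coordinates by cyclidic nets.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Every smooth embedding of an $n$-dimensional box into $\R^n$, $n\ge2$, is shown
to be a uniform limit of orthogonal coordinate systems. These can be chosen
rational, or they can be replaced by cyclidic nets. In particular, every
curvilinear cube in $\R^3$ is approximated, together with its parametrization,
by embedded nets of non-singular cyclidic cubes. We also obtain two exact
existence theorems. Every bounded domain diffeomorphic to a ball is the image of
an open cube under a smooth orthogonal coordinate system. For $n\ne4$, the
boundary values of any smooth embedding of the closed cube are attained by a
homeomorphism which is a smooth orthogonal coordinate system in the interior.
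The proofs combine Ribaucour transformations with rapidly oscillating planar
nets.
\end{abstract}

\section{Introduction}

Orthogonal coordinate systems are a classical subject of differential geometry
and a model case for its discretization. This paper is concerned with the
\emph{shapes} which smooth and discrete orthogonal coordinate systems can take.

An orthogonal coordinate system is a smooth embedding $f$ of an $n$-dimensional
box into $\R^n$ with
\begin{equation}
\langle\partial_if,\partial_jf\rangle=0,\qquad i\ne j.
\label{eq:orthogonal}
\end{equation}
From $n=3$ on this is a severe restriction. By Dupin's theorem the coordinate
lines are curvature lines of all coordinate surfaces. The general solution of
\eqref{eq:orthogonal} depends on $n(n-1)/2$ functions of two variables
\cite{Dar10,Zak98}, whereas a general map consists of $n$ functions of $n$
variables. For $n\ge4$ there are more equations than unknowns. The same scarcity
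of free data is found in the two discretizations relevant here:
\begin{itemize}
\item \emph{circular nets} \cite{Bob99,CDS97}, which are maps on $\Z^n$ whose
elementary quadrilaterals are inscribed in circles,
\item \emph{cyclidic nets} \cite{BHV12}, which carry in addition orthonormal
frames at the vertices, so that in $\R^3$ each elementary hexahedron becomes a
\emph{cyclidic cube}, bounded by six patches of Dupin cyclides meeting at right
angles.
\end{itemize}
Generically such a net is determined by its 2-dimensional coordinate planes
through a single vertex.

Cyclidic nets were introduced by Bobenko and Huhnen-Venedey \cite{BHV12}. They
showed that a net of non-singular cyclidic cubes defines piecewise smooth
orthogonal coordinates. From the convergence theorem of Bobenko, Matthes and
Suris \cite{BMS03} they deduced that every triply orthogonal system is a limit
of cyclidic nets. They also name poor control of shape as the probable reason
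why an earlier program of modeling with cyclidic patches was not completed.
Later, the geometry of a single cyclidic cube was studied in \cite{Sze22}, and
its singularities were classified in \cite{MHK24}. A further discretization of
orthogonal systems is treated in \cite{AT26}. For numerical work on fitting
cyclidic patches to a surface and on integrable orthogonal frame fields see
\cite{BPK11} and \cite{CCR24}. In the smooth theory, large classes of solutions
of \eqref{eq:orthogonal} have been constructed with methods of integrable
systems \cite{Kri97,Zak98,LM98}.

The convergence theorems just mentioned start from a map which is orthogonal
already, and the explicit constructions do not prescribe the global shape of the
solution. So they leave the basic question open: Which solids, and which
parametrizations of them, can be modeled by orthogonal coordinates without
singularities? We show that for solids of the type of a cube there is no
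restriction at all.
\begin{quote}
\emph{Every smooth embedding of a box into $\R^n$, $n\ge2$, is a uniform limit
of rational orthogonal coordinate systems, and also of embedded cyclidic nets}
(Theorem~\ref{thm:approximation}).
\end{quote}
The construction can be carried out while a part of the system is kept almost
fixed, with any number of derivatives. It can therefore be iterated, and this
gives exact results.
\begin{quote}
\emph{Every bounded domain in $\R^n$ which is diffeomorphic to a ball has smooth
orthogonal coordinates ranging over an open cube} (Theorem~\ref{thm:domain}).
\emph{For $n\ne4$, the equations \eqref{eq:orthogonal} can be solved with the
boundary values of an arbitrary smooth embedding of the cube}
(Corollary~\ref{cor:boundary}).
\end{quote}
The first of these statements is a Riemann mapping theorem for orthogonal
coordinates. For conformal maps in space it fails by Liouville's theorem, and it
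fails even for quasiconformal maps \cite{GV65}. In the second statement the
boundary values are attained continuously. Because of Dupin's theorem one cannot
ask for a regular parametrization up to the boundary. To our knowledge none of
these results was known for any $n\ge3$.

The proof works with a class of orthogonal nets which are generated by $n$
curves in a space of high dimension (Section~\ref{sec:finite_type}). They are
the vectorial Ribaucour transforms of Cartesian coordinates, found by Liu and
Ma\~nas \cite{LM98}; see also \cite{DFT07}. Polynomial curves give rational nets
and polygons give cyclidic nets. In Section~\ref{sec:laminates} we replace two
of the curves by a planar net with a rapidly oscillating frame. The result is
again exactly orthogonal, and on the large scale it differs from the initial net
by a shear of the parameters. The main points are that shears of any size can be
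produced without creating singularities, and that the new net can be
approximated within the same class, so that the step can be repeated in other
directions. The second point is a completeness property of Ribaucour
transformations. A property of this kind, for finite jets of triply orthogonal
systems at a point, was proved by Ganzha \cite{Gan96}. In
Section~\ref{sec:shape} shears are composed to arbitrary reparametrizations.

The use of fast oscillations goes back to Nash \cite{Nas54} and to Gromov's
convex integration \cite{Gro86}. In contrast to Nash's iteration, all our
intermediate maps are smooth exact solutions. The passage from shears to general
maps through Lie brackets follows the pattern of \cite{AL92} and \cite{AC09}.
The topological facts we need are stated in Appendix~\ref{sec:topology}.

\paragraph{Notations.}
Throughout $n\ge2$. A \emph{box} is a product of $n$ non-degenerate compact
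intervals, and \emph{smooth} means $C^\infty$ up to the boundary. An
\emph{orthogonal net} is a smooth immersion which satisfies
\eqref{eq:orthogonal}, so an orthogonal coordinate system is an injective
orthogonal net. Straight lines count as circles and planes count as spheres. We
write $\e_i$ for standard basis vectors, $\one$ for identity matrices and $\ii$
for the imaginary unit. For a matrix $A$ and index sets $I,J$, the columns with
indices in $J$ form $A_J$, and $A_{IJ}$ is the corresponding block. On $\C=\R^2$
the bracket $\langle\cdot,\cdot\rangle$ is the real scalar product.

\section{Orthogonal nets of finite type}
\label{sec:finite_type}

Two orthogonal nets with parallel coordinate tangents are called Combescure
transforms of each other. \emph{Finitely many such nets can be combined
algebraically to a new orthogonal net.} This is the vectorial Ribaucour
transformation of \cite{LM98,DFT07}. We derive it in a matrix form adapted to
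our purpose.

\subsection{Combescure systems and their transformations}

\begin{definition}[Combescure system]
A \emph{Combescure system} on a box, or on $\R^n$, is a triple
$(X,\Gamma,\Omega)$ of smooth maps with values in $O(n)$, $\R^{n\times M}$ and
$\R^{M\times M}$ such that
\begin{equation}
\partial_i\Gamma=X_i\,\eta_i^T,\qquad
d\Omega=\Gamma^Td\Gamma,\qquad
\Omega+\Omega^T=\Gamma^T\Gamma .
\label{eq:system}
\end{equation}
Here $X_i$ is the $i$-th column of $X$, and the $\eta_i$ are maps to $\R^M$. We
call $X$ the \emph{frame} and $\Omega$ the \emph{potential}.
\end{definition}

The first equation implies $\partial_i\Gamma^T\partial_j\Gamma=0$ for $i\ne j$,
so that the form $\Gamma^Td\Gamma$ is closed. Hence every solution $(X,\Gamma)$
of the first equation has a potential, which is unique up to a constant skew
matrix. In particular, two systems with the same frame can be \emph{joined}: one
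puts their columns side by side and chooses a potential which has the two given
potentials as diagonal blocks.

\begin{lemma}[Ribaucour transformation]
\label{lem:ribaucour}
Let $(X,\Gamma,\Omega)$ be a Combescure system, and let $J$ be a set of column
indices for which $\Omega_{JJ}$ is everywhere invertible. Denote by $\pi$ the
coordinate projection of $\R^M$ belonging to $J$, and put
\[
N=\one-\pi+\pi\Omega,\qquad L=\pi+(\one-\pi)\Omega,
\]
\[
P=\one-\Gamma N^{-1}\pi\Gamma^T=\one-\Gamma_J\Omega_{JJ}^{-1}\Gamma_J^T.
\]
Then
\begin{equation}
\wt X=PX,\qquad \wt\Gamma=\Gamma N^{-1},\qquad \wt\Omega=LN^{-1}
\label{eq:ribaucour}
\end{equation}
is a Combescure system with $\wt\eta_i^{\,T}=\eta_i^TN^{-1}$. One has
$\wt\Gamma_J=\Gamma_J\Omega_{JJ}^{-1}$ and $\wt\Omega_{JJ}=\Omega_{JJ}^{-1}$,
and a second transformation at $J$ gives back $(X,\Gamma,\Omega)$.
\end{lemma}

\begin{proof}
The matrix $N$ is block triangular with diagonal blocks $\one$ and
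$\Omega_{JJ}$. This gives its invertibility and the block formulas. The relation
$\Gamma_J^T\Gamma_J=\Omega_{JJ}+\Omega_{JJ}^T$ implies $P^TP=\one$. From
$N^TL+L^TN=\Omega+\Omega^T$ we get
$\wt\Omega+\wt\Omega^T=\wt\Gamma^T\wt\Gamma$. Since $(\one-\pi)N=\one-\pi$ and
$\pi L=\pi$, we have
\begin{equation}
N^{-1}=\one-\pi+\pi\wt\Omega,
\label{eq:Ninverse}
\end{equation}
and therefore
\begin{equation}
\wt\Gamma^TP=\bigl((N^{-1})^T-(\wt\Omega+\wt\Omega^T)\pi\bigr)\Gamma^T
=(\one-\pi-\wt\Omega\pi)\,\Gamma^T.
\label{eq:GammaP}
\end{equation}
Now $dN=\pi\Gamma^Td\Gamma$ and $dL=(\one-\pi)\Gamma^Td\Gamma$ yield
\[
d\wt\Gamma=P\,d\Gamma\,N^{-1},\qquad
d\wt\Omega=(\one-\pi-\wt\Omega\pi)\,\Gamma^Td\Gamma\,N^{-1}
=\wt\Gamma^Td\wt\Gamma .
\]
This proves \eqref{eq:system} for the new triple. For the second transformation
one has $\wt N=N^{-1}$ by \eqref{eq:Ninverse}, further
$\wt L=(\pi N+(\one-\pi)L)N^{-1}=\Omega N^{-1}$ and $\wt P=P^T$. So it inverts
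the first one.
\end{proof}

If the indices in $J$ are deleted after the transformation, one obtains a system
with fewer columns, which we call the \emph{reduction at $J$}. With the
complement $I$ of $J$ it reads
\begin{equation}
\bigl(PX,\ \ \Gamma_I-\Gamma_J\Omega_{JJ}^{-1}\Omega_{JI},\ \
\Omega_{II}-\Omega_{IJ}\Omega_{JJ}^{-1}\Omega_{JI}\bigr).
\label{eq:reduction}
\end{equation}

\begin{definition}[Finite type]
A Combescure system is \emph{split} if $X\equiv\one$. It is of \emph{finite
type} if it is a reduction of a split system, where $J=\emptyset$ is allowed. A
frame is \emph{elementary} if all Combescure systems with this frame are of
finite type.
\end{definition}

\begin{lemma}
\label{lem:finite_type}
\begin{enumerate}[i)]
\item Reductions of systems of finite type are of finite type.
\item Let $(X',\Gamma',\Omega')$ be a planar system of finite type in the
variables $u_1,u_2$, and let $(\one,\Gamma'',\Omega'')$ be a split system in
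$u_3,\dots,u_n$ with the same number of columns. Then their \emph{sum}
\[
\left(\begin{pmatrix}X'&0\\0&\one\end{pmatrix},\
\begin{pmatrix}\Gamma'\\ \Gamma''\end{pmatrix},\ \Omega'+\Omega''\right)
\]
is a Combescure system of finite type.
\item If the frame $X$ in Lemma~\ref{lem:ribaucour} is elementary, so is $\wt X$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{i)} Associate with a system the matrix
$\left(\begin{smallmatrix}X&\Gamma\\ \Gamma^TX&\Omega\end{smallmatrix}\right)$.
By \eqref{eq:GammaP} and \eqref{eq:reduction}, the matrix of the reduction is
its Schur complement with respect to $\Omega_{JJ}$. Two successive Schur
complements amount to a single one. So reduction at $J$ followed by reduction at
$J'$ is reduction at $J\cup J'$.

\textit{ii)} Write the planar system as the reduction at $J'$ of a split planar
system, and extend $\Gamma''$ and $\Omega''$ by zeros at the additional indices
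$J'$. The sum of these two systems is split. By \eqref{eq:reduction} its
reduction at $J'$ is the sum in question.

\textit{iii)} Take any system with frame $\wt X$, join it with
$(\wt X,\wt\Gamma_J,\wt\Omega_{JJ})$, and transform at $J$. The new frame depends
only on the data with indices in $J$, so it equals $X$. Hence the transformed
system is of finite type. As the transformation is an involution, its reduction
at $J$ is the system we started with, and \textit{i)} applies.
\end{proof}

\subsection{Orthogonal nets generated by curves}
\label{subsec:curves}

Number the columns of a Combescure system by $0,\dots,M-1$ and reduce at
$J=\{1,\dots,M-1\}$. One column $f$ remains, and Lemma~\ref{lem:ribaucour} gives
\begin{equation}
f=\Gamma w,\qquad \partial_if=H_i\wt X_i,\qquad H_i=\langle\eta_i,w\rangle,
\qquad
w=\begin{pmatrix}1\\-\Omega_{JJ}^{-1}\Omega_{J0}\end{pmatrix}.
\label{eq:net}
\end{equation}
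So $f$ is an orthogonal net if its \emph{Lam\'e coefficients} $H_i$ do not
vanish. It will be essential that $w$ involves no derivatives of $\Gamma$ or
$\Omega$.

In a split system the $i$-th row of $\Gamma$ depends on $u_i$ alone. Such a
system therefore consists of $n$ arbitrary curves $\gamma_i(u_i)$ in $\R^M$ and
a constant of integration:
\begin{equation}
\Gamma^T=(\gamma_1,\dots,\gamma_n),\qquad \eta_i=\gamma_i',\qquad
\Omega=\sum_{i=1}^n\int\gamma_i\,d\gamma_i^T .
\label{eq:curves}
\end{equation}

\begin{definition}[Nets of finite type]
For a box $B$ denote by $\F(B)$ the set of all maps \eqref{eq:net} which come
from a split system on $B$ and satisfy $H_1,\dots,H_n>0$. The corresponding set
of maps defined on all of $\R^n$ is denoted by $\F$.
\end{definition}

By Lemma~\ref{lem:finite_type}\,i) one may equally start from any system of
finite type. The identity belongs to $\F$, with $M=1$ and $\gamma_i=u_i$. We
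will use three operations.

\paragraph{Change of the single parameters.}
Replacing each $u_i$ by a function $\chi_i(u_i)$ with $\chi_i'>0$ preserves
split systems and the signs of the $H_i$. For boxes $B\subset\inter B^+$ there
is such a diffeomorphism $\chi:\R^n\to\inter B^+$ which is the identity on $B$.
Hence
\begin{equation}
f\in\F(B^+)\quad\Longrightarrow\quad
f\circ\chi\in\F,\qquad f\circ\chi=f\ \text{ on }B.
\label{eq:extension}
\end{equation}

\paragraph{Signed permutations.}
If $\sigma$ is a signed permutation matrix and $f\in\F$, then
$\sigma^{-1}\circ f\circ\sigma\in\F$. This net comes from the split system
$(\one,\sigma^{-1}\Gamma\circ\sigma,\Omega\circ\sigma)$, and its Lam\'e
coefficients are the $H_i\circ\sigma$ in a different order.

\paragraph{Approximation of the curves.}
Let $f\in\F(B)$ and $k\ge1$. Approximate the curves $\gamma_i$ in $C^k$ by
polynomial curves, keeping the skew part of $\Omega$ at one point of $B$. Then
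$\Gamma$ and $\Omega$ are approximated in $C^k$. Invertibility of $\Omega_{JJ}$
and positivity of the $H_i$ persist. Thus $f$ is a $C^k$-limit of nets in
$\F(B)$ generated by polynomial curves. By \eqref{eq:net} and \eqref{eq:curves}
these nets are rational maps.

\subsection{Cyclidic nets generated by polygons}

We recall \cite[Def.~3.3]{BHV12}. A \emph{cyclidic net} is a circular net with
embedded elementary quadrilaterals and with an orthonormal frame at each vertex.
Along an edge of direction $i$, the frames are related by the reflection in the
perpendicular bisector of the edge, followed by reversal of the $i$-th vector.

\begin{definition}[Cyclidic coordinate system]
Let a box $B$ be divided into cells by a rectangular grid. A \emph{cyclidic
coordinate system} is a continuous injective map $B\to\R^n$ such that
\begin{enumerate}[i)]
\item on each closed cell it is an orthogonal net whose coordinate lines are
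circular arcs,
\item the frame of unit tangents is continuous on $B$, and the images of the
grid vertices form a cyclidic net with these frames.
\end{enumerate}
\end{definition}

For $n=3$, Dupin's theorem shows that each face of a cell is parametrized by
circular curvature lines. So it is a cyclidic patch, possibly a spherical one,
namely the patch determined by its vertices and frames
\cite[Thm.~2.14]{BHV12}. By injectivity the cells are non-singular cyclidic
cubes in the sense of \cite{BHV12}, and they do not overlap.

\begin{proposition}[Cyclidic nets from polygons]
\label{prop:polygons}
Let $f\in\F(B)$ be injective. Divide each edge of $B$ into $r$ equal parts,
replace the curves $\gamma_i$ by their piecewise linear interpolants, and keep
the value of $\Omega$ at a corner. For large $r$, formula \eqref{eq:net} then
defines a cyclidic coordinate system $f^r$, and $f^r\to f$ uniformly together
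with the first derivatives.
\end{proposition}

\begin{proof}
The polygons and their derivatives converge uniformly to $\gamma_i$ and
$\gamma_i'$. So for large $r$ the new $\Omega$, $w$ and $P$ are defined and
continuous on $B$, and they converge uniformly. On each cell we have a smooth
split system, and the coefficients $H_i$ converge uniformly as well. Hence they
are positive, and the Lipschitz constant of $f^r-f$ tends to zero. As $f$ is
bi-Lipschitz, $f^r$ is injective for large $r$.

From now on all symbols refer to the polygonal data. Consider a $u_i$-line in a
closed cell. Along it $\eta_i$ is constant and
$\partial_iN=\pi\gamma_i\eta_i^T$. Therefore
$\partial_i\wt\eta_i=-\langle\wt\eta_i,\pi\gamma_i\rangle\,\wt\eta_i$, and the
direction of $\wt\eta_i$ is constant. For $j\ne i$ we have
$\wt X_j=\e_j-\wt\Gamma\pi\gamma_j$, which gives
\[
\partial_i\wt X_j=-\kappa_j\,\partial_if^r,\qquad
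\kappa_j=\frac{\langle\wt\eta_i,\pi\gamma_j\rangle}{\langle\wt\eta_i,\e_0\rangle}.
\]
The $\kappa_j$ are constant along the line. With respect to arc length we thus
have $\wt X_j'=-\kappa_j\wt X_i$ and $\wt X_i'=\sum_{j\ne i}\kappa_j\wt X_j$
with constant coefficients. So the line is a circular arc, and the frame is
carried along by the rotation about its axis (by a translation if the arc is
straight). Consequently the frames at the endpoints are related as required for
a cyclidic net.

Let $x,x_i,x_{ij},x_j$ be an elementary quadrilateral. Denote by $R_1,R_2$ the
reflections in the bisectors of $[x,x_i]$, $[x_i,x_{ij}]$, and by $R_3,R_4$ those
for $[x,x_j]$, $[x_j,x_{ij}]$. The motions $R_2R_1$ and $R_4R_3$ agree on $x$ and
on the frame at $x$, hence they are equal. They are not the identity, because
$x_{ij}\ne x$. So the four bisectors are parallel or share a subspace of
codimension two, and the four vertices lie on a circle. Finally, the convergence
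of first derivatives shows that the quadrilaterals, magnified by the factor $r$,
are uniformly close to rectangles from a compact family. So they are embedded.
\end{proof}

\section{Laminates}
\label{sec:laminates}

A \emph{laminate} is a planar Combescure system whose frame is constant along a
family of parallel lines transversal to both coordinate directions. We use
coordinates $x_1,x_2$ on a rectangle, scaled so that the frame depends only on
the first of the variables
\[
\alpha=x_1+x_2,\qquad \beta=x_1-x_2 .
\]
Identify $\R^2$ with $\C$ and consider the frames $X_1=e^{\ii\theta}$,
$X_2=\ii e^{\ii\theta}$ with an \emph{angle} $\theta=\theta(\alpha)$. The two
rows of $\Gamma$ become the real and imaginary part of a map $G$ to $\C^M$. The
first equation in \eqref{eq:system} says that $e^{-\ii\theta}(G_\alpha+G_\beta)$
is real and $e^{-\ii\theta}(G_\alpha-G_\beta)$ is imaginary. This is equivalent
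to the first of the relations
\begin{equation}
G_\alpha=e^{2\ii\theta}\,\overline{G_\beta},\qquad
\eta_1+\ii\eta_2=2e^{\ii\theta}\,\overline{G_\beta},
\label{eq:laminate}
\end{equation}
and then the second one holds as well.

\subsection{Approximation by laminates of finite type}

Fix a rectangle. After a translation the range of $\alpha$ on it is $[0,\ell]$.
We call a smooth angle on $[0,\ell]$ elementary if its frame is elementary on
the rectangle. Our aim is to show that such angles are dense.

Separation of variables in \eqref{eq:laminate} leads to the ordinary
differential equation
\begin{equation}
z'=\lambda\,e^{2\ii\theta}\,\overline z,\qquad\lambda\in\R .
\label{eq:spectral}
\end{equation}
The following lemma is of the type known from inverse spectral theory, where the
completeness of squared eigenfunctions goes back to Borg \cite{Bor46}.

\begin{lemma}[Completeness of squares]
\label{lem:squares}
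Let $k\ge2$ be even and $\theta\in C^k[0,\ell]$. The functions $\rho=|z|^2$,
where $z$ runs through the solutions of \eqref{eq:spectral} for all
$\lambda\in\R$, span a dense subspace of $C^k[0,\ell]$.
\end{lemma}

\begin{proof}
For $j\le k$ let $\Sigma_j$ be the closure of the span in $C^j[0,\ell]$.

\medskip\noindent\textbf{Density in $C^0$.}
Consider the solution $z=e^{\ii\theta}(p+\ii q)$ with $p(0)=1$, $q(0)=0$. It
satisfies $p'=\lambda p+\theta'q$ and $q'=-\lambda q-\theta'p$, that is
\[
p(\alpha)=e^{\lambda\alpha}+\int_0^\alpha e^{\lambda(\alpha-s)}\theta'q\,ds,
\qquad
q(\alpha)=-\int_0^\alpha e^{-\lambda(\alpha-s)}\theta'p\,ds .
\]
Solve these equations by iteration. Up to sign, the term of order $j\ge1$ is
\[
\int_{0<s_1<\dots<s_j<\alpha}\theta'(s_1)\cdots\theta'(s_j)\,e^{\lambda t}\,ds,
\qquad t=s_1-(s_2-s_1)+\dots\pm(\alpha-s_j).
\]
Here $|t|\le\alpha$ and $\partial t/\partial s_1=2$. With $t$ as a variable in
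place of $s_1$, the term becomes the integral of $e^{\lambda t}$ over
$[-\alpha,\alpha]$ against a kernel which is independent of $\lambda$ and
bounded by $\|\theta'\|_\infty^j\,\ell^{j-1}/(j-1)!$. Summing and squaring we
obtain
\[
\rho(\alpha)=p^2+q^2
=e^{2\lambda\alpha}+\int_{-\alpha}^{\alpha}\mathcal K(\alpha,t)\,e^{2\lambda t}\,dt
\]
with a bounded Borel function $\mathcal K$ independent of $\lambda$. Suppose a
finite signed measure $\mu$ on $[0,\ell]$ annihilates all these functions. Then
the compactly supported measure
\[
d\mu(t)+\Bigl(\int_{[|t|,\ell]}\mathcal K(\alpha,t)\,d\mu(\alpha)\Bigr)dt
\]
has zero Laplace transform, so it vanishes. Hence $\mu$ has a bounded density
$h$ with $|h(t)|\le\|\mathcal K\|_\infty\int_t^\ell|h|$. Gronwall's inequality
gives $h=0$. Thus $\Sigma_0=C^0$.

\medskip\noindent\textbf{Higher derivatives.}
Put $T=e^{2\ii\theta}$. Every solution of \eqref{eq:spectral} satisfies
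$\rho'=2\lambda\langle T,z^2\rangle$ and $(z^2)'=2\lambda\rho T$. Therefore
\[
\rho=\rho(0)+2\lambda\int_0^\alpha\langle T,z(0)^2\rangle\,ds+4\lambda^2V\rho,
\qquad
(Vh)(\alpha)=\int_0^\alpha\Bigl\langle T(s),\int_0^sTh\Bigr\rangle ds .
\]
Taking $\lambda=0$ shows $1\in\Sigma_k$. Differentiation at $\lambda=0$ shows
$\int_0^\alpha\langle T,\zeta\rangle\,ds\in\Sigma_k$ for all $\zeta\in\C$. It
follows that $V\rho\in\Sigma_k$ for $\lambda\ne0$, and by continuity also for
$\lambda=0$.

Let $j\le k-2$. The map $h\mapsto(Vh)''=h+\langle T',\int_0^\alpha Th\rangle$ is
a Volterra operator of the second kind with $T'\in C^{k-1}$, so it is invertible
on $C^j$. Hence $V$ maps $C^j$ continuously onto the subspace of $C^{j+2}$ of
functions which vanish at $0$ together with their first derivative. If
$\Sigma_j=C^j$, then $\Sigma_{j+2}$ contains this subspace. It also contains the
functions $1$ and $\int_0^\alpha\langle T,T(0)\rangle\,ds$, which span a
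complement. So $\Sigma_{j+2}=C^{j+2}$, and the claim follows by induction.
\end{proof}

\begin{proposition}[Density of elementary angles]
\label{prop:elementary}
For every $k$ the elementary angles are dense in $C^k[0,\ell]$.
\end{proposition}

\begin{proof}
We may assume that $k\ge2$ is even. Let $S$ be the closure of the set of
elementary angles in $C^k$. It contains $\theta=0$.

Let $\theta$ be smooth and let $z\ne0$ solve \eqref{eq:spectral}. Then
$G=(e^{\lambda\beta}z,\ \ii e^{-\lambda\beta}z)$ solves \eqref{eq:laminate}. For
each $t\ne0$ it has the potential
\[
\Omega=E\begin{pmatrix}\rho/2&\omega+t^{-1}\\-\omega-t^{-1}&\rho/2\end{pmatrix}E,
\qquad
E=\begin{pmatrix}e^{\lambda\beta}&0\\0&e^{-\lambda\beta}\end{pmatrix},
\qquad
\omega=\int_0^\alpha\langle z,\ii z'\rangle\,ds,
\]
which is invertible. Apply Lemma~\ref{lem:ribaucour} with $J$ consisting of both
columns. The matrix $\Gamma$ is a rotation times $\sqrt\rho\,E$, and the middle
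factor of $\Omega$ acts on $\C$ as multiplication by
$\rho/2-\ii(\omega+t^{-1})$. Hence $P$ is multiplication by
\[
1-\frac{\rho}{\rho/2-\ii(\omega+t^{-1})}
=\frac{2+2t\omega-\ii t\rho}{2+2t\omega+\ii t\rho}.
\]
For $|t|\,\|\omega\|_\infty<1$ the transformed frame therefore has the angle
\begin{equation}
\mathcal R_t\theta=\theta-2\arctan\frac{t\rho}{2+2t\omega}
=\theta-t\rho+O(t^2).
\label{eq:angle}
\end{equation}
By Lemma~\ref{lem:finite_type}\,iii), it is elementary if $\theta$ is.

For fixed $\lambda$ and $z(0)$, the functions $\rho,\omega\in C^k$ are defined
for all $\theta\in C^k$ and depend continuously on $\theta$. So
$\mathcal R_t\theta\in S$ whenever $\theta\in S$ and $|t|\,\|\omega\|_\infty<1$,
and the expansion \eqref{eq:angle} holds in $C^k$, locally uniformly in
$\theta$. Composing finitely many such transformations we find the following:
If $\theta\in S$ and $h$ lies in the span described in Lemma~\ref{lem:squares},
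then $S$ contains elements $\theta_t=\theta+th+o(t)$ for $t\to0$.

Suppose $\theta^*\in C^k\setminus S$. Ekeland's principle \cite{Eke74} says that
for a continuous function $\varphi\ge0$ on a complete metric space and
$\epsilon>0$ there is a point $x$ with
$\varphi(y)\ge\varphi(x)-\epsilon\dist(x,y)$ for all $y$. So there is
$\theta\in S$ with
\[
\|\vartheta-\theta^*\|\ge d-\tfrac12\|\vartheta-\theta\|
\quad\text{for all }\vartheta\in S,\qquad d=\|\theta-\theta^*\|>0 .
\]
By Lemma~\ref{lem:squares} choose $h$ with $\|h-(\theta^*-\theta)\|\le d/4$. For
$\vartheta=\theta_t$ and small $t>0$, the left hand side is at most
$d-\frac34td+o(t)$, while the right hand side is at least $d-\frac58td+o(t)$.
This contradiction proves $S=C^k$.
\end{proof}

\subsection{Shearing of orthogonal nets}

If $\theta$ oscillates rapidly, the coefficient $e^{2\ii\theta}$ in
\eqref{eq:laminate} acts through its mean value, which lies inside the unit
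disc. The averaged equation describes nets that are no longer orthogonal. We
apply this effect to two of the $n$ generating curves.

\begin{proposition}[Shearing]
\label{prop:shear}
Let $g:\R\to\R$ be smooth, non-increasing and zero on $(-\infty,c]$, and put
$\Psi(u)=u+g(u_2)\,\e_1$. Let $Q\subset B$ be boxes with $Q\subset\{u_2<c\}$.
For all $f\in\F$, $k\ge1$ and $\delta>0$ there is $\wt f\in\F(B)$ with
\[
|\wt f-f\circ\Psi|<\delta\ \text{ on }B,\qquad \|\wt f-f\|_{C^k(Q)}<\delta .
\]
\end{proposition}

\begin{proof}
Choose a box $B'$ with $\Psi(B)\subset\inter B'$. It contains $Q=\Psi(Q)$. By
Section~\ref{subsec:curves} it suffices to treat a net $f\in\F(B')$ generated by
polynomial curves $\gamma_i$, say of degree at most $d$. Its split system is the
sum of a planar split system with curves $\gamma_1,\gamma_2$ and potential
$\Omega'$, and a split system $(\one,\Gamma'',\Omega'')$ in the remaining
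variables. (For $n=2$ the latter is absent.) Fix $K>1$ such that
\begin{equation}
K^{-1}<H_2/H_1<K\quad\text{on }B',
\label{eq:ratio}
\end{equation}
and put $m_0=(K^2-1)/(K^2+1)<1$.

\medskip\noindent\textbf{The averaged net.}
For $\tau>0$ we use the coordinates $x_1=\tau u_1$, $x_2=u_2$, so that
$\alpha=\tau u_1+u_2$ and $\beta=\tau u_1-u_2$. Define
\[
v=\Psi_\tau(u)=u+g(\alpha)\,(\e_1+\tau\e_2),\qquad
m(\alpha)=1+2\tau g'(\alpha).
\]
For $\tau\to0$ we have $\Psi_\tau\to\Psi$ and $m\to1$ uniformly on $B$. Fix
$\tau$ so small that $\alpha<c$ on $Q$, and that on $B$
\[
\Psi_\tau(u)\in B',\qquad |f\circ\Psi_\tau-f\circ\Psi|<\delta/3,\qquad
m_0\le m\le1 .
\]
Let $[\alpha_0,\alpha_1]$ be the range of $\alpha$ on $B$. Note that
$\alpha_0<c$. Put
\[
G^0=\gamma_1(v_1)+\ii\gamma_2(v_2),\qquad
v_1=\frac{\alpha+\beta}{2\tau}+g(\alpha),\qquad
v_2=\frac{\alpha-\beta}{2}+\tau g(\alpha).
\]
This is a polynomial of degree at most $d$ in $\beta$, and differentiation gives
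\begin{equation}
G^0_\alpha=m\,\overline{G^0_\beta},\qquad
2\,\overline{G^0_\beta}=\tau^{-1}\gamma_1'(v_1)+\ii\gamma_2'(v_2).
\label{eq:averaged}
\end{equation}

\noindent\textbf{The oscillating angle.}
Define $a,b\in(0,\frac\pi2)$ by $\tan a=\tau/K$ and $\tan b=1/(\tau K)$. By
\eqref{eq:ratio} the argument of $\tau^{-1}H_1+\ii H_2$ lies strictly between
$a$ and $\frac\pi2-b$. Consequently the numbers
\begin{equation}
e^{\ii\theta}\bigl(\tau^{-1}H_1(v)+\ii H_2(v)\bigr),\qquad
\theta\in[-a,b],\quad v\in B',
\label{eq:quadrant}
\end{equation}
form a compact subset of the open first quadrant. On the other hand, the chord
from $e^{-2\ii a}$ to $e^{2\ii b}$ meets the real axis at
\[
\frac{\cos(a+b)}{\cos(a-b)}=\frac{1-\tan a\tan b}{1+\tan a\tan b}=m_0
\]
(cf.\ Fig.~\ref{fig:chord}). That this point does not depend on $\tau$ is the
reason why $g$ need not be small.

\begin{figure}[htb]
\centering
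\begin{tikzpicture}[scale=1.8]
\begin{scope}[shift={(-3.7,-0.9)}]
\fill[gray!25] (0,0)--(10:1.8) arc (10:28:1.8)--cycle;
\draw[->] (0,0)--(2,0);
\draw[->] (0,0)--(0,1.9);
\draw (0,0)--(10:1.8);
\draw (0,0)--(28:1.8);
\draw (1.4,0) arc (0:10:1.4);
\node at (5:1.53) {$a$};
\draw (28:0.6) arc (28:90:0.6);
\node at (59:0.76) {$b$};
\end{scope}
\fill[gray!25] (1,0)--(124:1)--(-20:1)--cycle;
\draw (0,0) circle (1);
\draw (-1.15,0)--(1.15,0);
\draw (124:1)--(-20:1);
\draw[very thick] (0.502,0)--(1,0);
\fill (124:1) circle (0.022) node[above left] {$e^{2\ii b}$};
\fill (-20:1) circle (0.022) node[right] {$e^{-2\ii a}$};
\fill (1,0) circle (0.022) node[above right] {$1$};
\fill (0.502,0) circle (0.022) node[below left] {$m_0$};
\end{tikzpicture}
\caption{Left: The sector containing $\tau^{-1}H_1+\ii H_2$ can be rotated by
any angle in $[-a,b]$ without leaving the quadrant. Right: With these angles,
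every number in $[m_0,1]$ is a mean value of $e^{2\ii\theta}$.}
\label{fig:chord}
\end{figure}

Thus $m(\alpha)$ is a convex combination of $1$, $e^{-2\ii a}$ and $e^{2\ii b}$
with continuous weights, and $m=1$ for $\alpha\le c$. Divide the part
$\alpha\ge c$ of $[\alpha_0,\alpha_1]$ into $\nu$ equal intervals. On each of
them, assign the values $0,-a,b$ to subintervals whose lengths are the integrals
of the weights. Smoothing this step function on a set of measure less than
$1/\nu$, we obtain smooth angles $\theta_\nu:[\alpha_0,\alpha_1]\to[-a,b]$ with
\[
\theta_\nu=0\ \text{ for }\alpha\le c,\qquad
e^{2\ii\theta_\nu}\to m\ \text{ weakly-$*$ in }L^\infty .
\]

\noindent\textbf{The laminates.}
The equation $G_\alpha=e^{2\ii\theta_\nu}\overline{G_\beta}$ is a linear
ordinary differential equation in the real vector space of $\C^M$-valued
polynomials of degree at most $d$ in $\beta$. Let $G^\nu$ be the solution which
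agrees with $G^0$ at $\alpha=\alpha_0$. Then $G^\nu=G^0$ for $\alpha\le c$. The
coefficients of the equation are bounded independently of $\nu$, hence so are
$G^\nu$ and $G^\nu_\alpha$. Passing to the limit in the integral form of the
equation, we see that the limit of any uniformly convergent subsequence solves
the first equation in \eqref{eq:averaged}. By Arzel\`a--Ascoli and uniqueness,
\begin{equation}
G^\nu\to G^0,\qquad G^\nu_\beta\to G^0_\beta\qquad\text{uniformly on }B .
\label{eq:convergence}
\end{equation}

Let $\Gamma^\nu$ and $\Gamma^0$ be the corresponding real matrices with two
rows. Let $\Omega^\nu$ be the potential of the laminate $\Gamma^\nu$ which
agrees with $\Omega'$ on the part $\alpha\le c$ of the rectangle. The map
$\Omega^0=\Omega'(v_1,v_2)$ satisfies $d\Omega^0=(\Gamma^0)^Td\Gamma^0$. With
$\Delta=\Gamma^\nu-\Gamma^0$ we get
\[
d\bigl(\Omega^\nu-\Omega^0-(\Gamma^0)^T\Delta\bigr)
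=\Delta^Td\Gamma^\nu-(d\Gamma^0)^T\Delta .
\]
The right hand side tends to zero uniformly, since $d\Gamma^\nu$ is bounded.
Hence $\Omega^\nu\to\Omega^0$ uniformly.

\medskip\noindent\textbf{The new net.}
Form the sum of the laminate with $(\one,\Gamma'',\Omega'')$. This is a
Combescure system on $B$. Its matrix of columns and its potential converge
uniformly to $\Gamma\circ\Psi_\tau$ and $\Omega\circ\Psi_\tau$. So for large
$\nu$ formula \eqref{eq:net} defines a map $f^\nu$, with
\[
w^\nu\to w\circ\Psi_\tau,\qquad f^\nu\to f\circ\Psi_\tau\quad
\text{uniformly on }B,\qquad f^\nu=f\ \text{ on }Q.
\]
Let $H_i^\nu$ be its Lam\'e coefficients with respect to $u$. For $i\ge3$ we
have $H_i^\nu=\langle\gamma_i',w^\nu\rangle\to H_i\circ\Psi_\tau$. For $i=1,2$
we use \eqref{eq:laminate}, \eqref{eq:averaged}, \eqref{eq:convergence} and
$x_1=\tau u_1$, and obtain
\[
\tau^{-1}H_1^\nu+\ii H_2^\nu
=e^{\ii\theta_\nu}\bigl(\tau^{-1}H_1(v)+\ii H_2(v)\bigr)+o(1)
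\]
uniformly on $B$. By \eqref{eq:quadrant} all $H_i^\nu$ are positive for large
$\nu$. Fix such a $\nu$ with $|f^\nu-f\circ\Psi_\tau|<\delta/3$.

Finally approximate $\theta_\nu$ in $C^k$ by an elementary angle
(Proposition~\ref{prop:elementary}). Solve the same initial value problem with
this angle, and keep the value of the potential at the corner $\alpha=\alpha_0$.
The resulting laminate is of finite type and arbitrarily close in $C^k$ to the
previous one. Forming the sum and the reduction as before gives a map $\wt f$
with positive Lam\'e coefficients and $\|\wt f-f^\nu\|_{C^k(B)}<\delta/3$. By
Lemma~\ref{lem:finite_type}\,i) and ii) it belongs to $\F(B)$.
\end{proof}

\section{Orthogonal coordinates of prescribed shape}
\label{sec:shape}

Proposition~\ref{prop:shear} says that the closure of $\F$ is invariant under
certain changes of parameters. We first show that these generate all changes of
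parameters, and then derive the main theorems.

\subsection{Admissible reparametrizations}

Fix a box $Q=I_1\times\dots\times I_n$. Consider the space of continuous maps
$\R^n\to\R^n$ with smooth restriction to $Q$. Give it the topology of locally
uniform convergence combined with $C^\infty$-convergence on $Q$, and let
$\overline\F_Q$ be the closure of $\F$. By \eqref{eq:extension}, a map belongs
to $\overline\F_Q$ as soon as it can be approximated in this sense on each box
$B\supset Q$ by elements of $\F(B)$.

\begin{definition}[Admissible map]
A continuous map $\Psi:\R^n\to\R^n$ is \emph{admissible} if it is the identity
on $Q$ and $f\circ\Psi\in\overline\F_Q$ for all $f\in\F$. The set of admissible
maps is denoted by $\G_Q$.
\end{definition}

The set $\G_Q$ is closed under locally uniform limits. Composition from the
right with $\Psi\in\G_Q$ is continuous, so it maps $\overline\F_Q$ into itself.
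Hence $\G_Q$ is also closed under composition.

\begin{proposition}
\label{prop:flows}
The flow of a smooth vector field with compact support in $\R^n\setminus Q$
consists of admissible maps.
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the set of smooth vector fields which are bounded with all
their derivatives and whose flows are admissible for all real times. The flows
of $Y+Z$ and $[Y,Z]$ are locally uniform limits of compositions of the flows of
$Y$ and $Z$, by the usual product formulas. So $\mathfrak g$ is a Lie algebra.
It is invariant under push-forward by the flows of its elements. It also
contains every compactly supported smooth field which is a $C^1$-limit of its
elements.

We claim that $\mathfrak g$ contains the fields
\begin{equation}
a(u_j)\,\partial_i,\qquad 1\le i,j\le n,
\label{eq:generators}
\end{equation}
where $a$ is bounded with all derivatives and vanishes near $I_j$. For $i=j$ the
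flow changes a single parameter and preserves $\F$. For $i\ne j$ it consists of
shears $u\mapsto u+g(u_j)\e_i$ with $g=0$ near $I_j$. Such a $g$ is a sum of
four smooth monotone functions, each vanishing on a half-line which contains
$I_j$ in its interior. The four corresponding shears are admissible by
Proposition~\ref{prop:shear}, applied after a signed permutation. This proves
the claim.

Let $O_j=(\max I_j,\infty)$ and $O=O_1\times\dots\times O_n$. Take functions
$a_j\in C_c^\infty(O_j)$, let $A_j$ be their primitives vanishing on $I_j$, and
put $b_j=a_1(u_1)\cdots a_j(u_j)$. Then $b_1\partial_2\in\mathfrak g$, and
\[
[\,b_{j-1}\partial_j,\ A_j(u_j)\partial_l\,]=b_j\,\partial_l,\qquad 2\le j\le l\le n .
\]
Using this with $l=j+1$ for $j<n$, and at last with $j=l=n$, we get
$b_n\partial_n\in\mathfrak g$. In the same way $b_n\partial_i\in\mathfrak g$ for
all $i$. Linear combinations of the products $b_n$ are $C^1$-dense in
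$C_c^\infty(O)$. So $\mathfrak g$ contains all smooth fields with compact
support in $O$.

Any point $p\notin Q$ can be moved into $O$ by flows of the fields
\eqref{eq:generators}. Indeed, $p_j\notin I_j$ for some $j$. With the fields
$a(u_j)\partial_i$, $i\ne j$, one brings the other coordinates into the
intervals $O_i$, and then with a field $a(u_i)\partial_j$ the $j$-th coordinate
into $O_j$. By invariance, $\mathfrak g$ contains all smooth fields supported in
a small neighborhood of $p$. A partition of unity finishes the proof.
\end{proof}

\begin{proposition}[Embeddings are admissible]
\label{prop:embeddings}
Let $\psi:\R^n\to\R^n$ be a topological embedding which is the identity near
$Q$. Assume that $\psi$ is a smooth embedding or that $n\ne4$. Then on any box
$B$ it agrees with an admissible homeomorphism of $\R^n$ onto itself. In
particular $\psi\in\G_Q$.
\end{proposition}

\begin{proof}
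Let $U$ be a convex open neighborhood of $Q$ on which $\psi=\id$. By cutting off
a radial field directed to the center of $Q$, we find a smooth flow $c_t$ with
compact support in $\R^n\setminus Q$ and $c_1(B)\subset U$. The maps
$\psi\circ c_t\circ\psi^{-1}$, extended by the identity outside the open set
$\psi(\R^n)$, form a flow $\hat c_t$. It also has compact support in
$\R^n\setminus Q$. Put $\Psi=\hat c_{-1}\circ c_1$. For $u\in B$ the point
$c_1(u)$ is fixed by $\psi$, and therefore $\Psi(u)=\psi(u)$.

If $\psi$ is a smooth embedding, both flows are smooth and $\Psi$ is admissible
by Proposition~\ref{prop:flows}. Letting $B$ grow we get $\psi\in\G_Q$. In the
other case $\Psi$ is isotopic to the identity with compact support in
$\R^n\setminus Q$. By Theorem~\ref{thm:smoothing} it is a uniform limit of
diffeomorphisms with compact support in $\R^n\setminus Q$. These are admissible
by the first case, hence so are $\Psi$ and $\psi$.
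\end{proof}

The elements of $\F$ are only immersions. The next lemma takes care of
injectivity and of the size of the image.

\begin{lemma}
\label{lem:injective}
Let $f\in\F$ be injective, let $C\subset f(\R^n)$ be compact, and let
$\Psi\in\G_Q$ be a homeomorphism of $\R^n$ onto itself. For every box $B$ and
all $k$ and $\delta>0$ there is an injective $\wt f\in\F$ with
\[
C\subset\wt f(\R^n),\qquad |\wt f-f\circ\Psi|<\delta\ \text{ on }B,\qquad
\|\wt f-f\|_{C^k(Q)}<\delta .
\]
\end{lemma}

\begin{proof}
The map $f\circ\Psi$ is injective and has the same image as $f$. Enlarge $B$ so
that $Q\subset B$ and $C\subset f(\Psi(\inter B))$, and choose boxes $B^+$ and
$B^{++}$ with $B\subset\inter B^+$ and $B^+\subset\inter B^{++}$. Take
$f^*\in\F$ close to $f\circ\Psi$, uniformly on $B^{++}$ and in $C^k(Q)$. By
Lemma~\ref{lem:degree} it is injective on $B^+$, and $C\subset f^*(B)$. Put
$\wt f=f^*\circ\chi$ with $\chi$ as in \eqref{eq:extension}.
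\end{proof}

\subsection{Approximation by orthogonal coordinate systems and by cyclidic nets}

\begin{theorem}[Density of orthogonal coordinates]
\label{thm:approximation}
Let $B\subset\R^n$ be a box, $n\ge2$, let $F:B\to\R^n$ be a smooth embedding,
and let $\epsilon>0$.
\begin{enumerate}[i)]
\item There is an orthogonal coordinate system $f:B\to\R^n$, given by rational
functions, with $|f-F|<\epsilon$.
\item For all sufficiently large $r$ there is a cyclidic coordinate system
$f:B\to\R^n$ on the uniform grid with $r^n$ cells such that $|f-F|<\epsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
After a reflection of the target we may assume that $F$ preserves orientation.
By Theorem~\ref{thm:disc} it extends to a compactly supported diffeomorphism
$\Psi$ of $\R^n$. Choose a box $Q$ disjoint from the support. Then
$\Psi\in\G_Q$ by Proposition~\ref{prop:embeddings}. Lemma~\ref{lem:injective},
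applied to $\id\in\F$, gives an injective net in $\F$ which is within
$\epsilon/2$ of $F$ on $B$. Embeddings of $B$ form an open set in $C^1$, so
\textit{i)} follows by passing to polynomial curves as in
Section~\ref{subsec:curves}. Statement \textit{ii)} follows from
Proposition~\ref{prop:polygons}.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item Forgetting the frames in \textit{ii)}, one sees that every smooth
embedding of a box is a uniform limit of circular nets.
\item A smooth embedding of an $m$-dimensional box into $\R^n$, $m<n$, is a face
of an embedded $n$-dimensional box. By Dupin's theorem it is therefore a uniform
limit of embeddings parametrized by curvature lines. This applies in particular
to hypersurfaces in $\R^n$, $n\ge4$, which in general have no curvature line
coordinates even locally.
\item Uniform convergence cannot be improved to $C^1$-convergence, which would
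preserve \eqref{eq:orthogonal}. The proof gives no bound for the number of cells
or for the ratios of their edge lengths.
\end{enumerate}
\end{remarks}

\subsection{Orthogonal coordinates on a given domain}

\begin{theorem}[Mapping theorem]
\label{thm:domain}
Let $D\subset\R^n$ be a bounded domain, $n\ge2$, and let $F:(0,1)^n\to D$ be a
diffeomorphism.
\begin{enumerate}[i)]
\item There is a smooth orthogonal coordinate system $f$ which maps $(0,1)^n$
diffeomorphically onto $D$.
\item Let $n\ne4$, and let $\epsilon$ be any positive continuous function on
$(0,1)^n$. Then $f$ can be chosen with $|f(u)-F(u)|<\epsilon(u)$ for all $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Changing each parameter separately, we replace $(0,1)^n$ by $\R^n$. We may
assume that $F$ preserves orientation. Put $F_0=F$ and $f_0=\id$. For $j\ge1$ we
will construct increasing boxes $Q_j\supset[-j,j]^n$, injective nets $f_j\in\F$,
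homeomorphisms $F_j:\R^n\to D$ and decreasing numbers $\delta_j\in(0,1)$ such
that
\begin{enumerate}[(a)]
\item $\overline D\subset f_j(\R^n)$, and $F_j=f_j$ near $Q_j$,
\item every map within $\delta_j$ of $f_j$ in $C^1(Q_j)$ is an immersion of $Q_j$,
\item $\|f_j-f_{j-1}\|_{C^j(Q_{j-1})}<2^{-j}\delta_{j-1}$ for $j\ge2$.
\end{enumerate}
In case \textit{i)} the $F_j$ will be orientation preserving diffeomorphisms. By
(b) and (c), the $f_j$ converge with all derivatives on compact sets to an
immersion $f$. It satisfies \eqref{eq:orthogonal}, and by (a) it is also the
locally uniform limit of the $F_j$.

\medskip\noindent\textbf{The choice of $f_j$.}
Suppose that step $j-1$ is complete and that $Q_j$ has been chosen. Take a box
$B_j$ with $Q_j\subset\inter B_j$. There is a homeomorphism
$\Psi\in\G_{Q_{j-1}}$ of $\R^n$ with
\[
f_{j-1}\circ\Psi=F_{j-1}\quad\text{on }B_j .
\]
For $j\ge2$ this is Proposition~\ref{prop:embeddings} for
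$\psi=f_{j-1}^{-1}\circ F_{j-1}$, which by (a) is defined on $\R^n$ and is the
identity near $Q_{j-1}$. For $j=1$ we take a compactly supported diffeomorphism
$\Psi$ from Theorem~\ref{thm:disc}, and let $Q_0$ be an auxiliary box disjoint
from its support. Lemma~\ref{lem:injective} with $C=\overline D$ now gives an
injective $f_j\in\F$ which covers $\overline D$, satisfies (c), and is
\emph{as close to $F_{j-1}$ on $B_j$ as we wish}. In particular we can assume
$f_j(B_j)\subset D$. It remains to specify $Q_j$, $F_j$ and $\delta_j$.

\medskip\noindent\textbf{Case i).}
Let $C_j=\{y\in D\mid\dist(y,\partial D)\ge1/j\}$. Choose $Q_j$ so large that
$C_j\subset F_{j-1}(\inter Q_j)$. By Lemma~\ref{lem:degree} we can choose $f_j$
and then $\delta_j$ so that (b) holds and every continuous map within $\delta_j$
of $f_j$ on $Q_j$ covers $C_j$. By the same lemma we can assume that $f_j$
preserves orientation. Theorem~\ref{thm:disc} gives a diffeomorphism $\Phi$ of
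$D$ with $\Phi\circ F_{j-1}=f_j$ on $B_j$. Put $F_j=\Phi\circ F_{j-1}$.

The limit $f$ covers every $C_j$, hence it covers $D$. Since $f$ is a local
diffeomorphism, Lemma~\ref{lem:degree} shows that each value $f(u)$ is taken by
$F_j$ in any given neighborhood of $u$, once $j$ is large. The $F_j$ are
injective and have values in $D$. So the same is true for $f$, and $f$ is a
diffeomorphism onto $D$.

\medskip\noindent\textbf{Case ii).}
We may assume $\epsilon(u)\le\frac12\dist(F(u),\partial D)$. Take
$Q_j=[-j,j]^n$. The embedding $h=F_{j-1}^{-1}\circ f_j$ of $B_j$ is as close to
the inclusion as we wish. Theorem~\ref{thm:deformation} gives a homeomorphism
$\Phi$ of $\R^n$, as close to the identity as we wish, which equals $h$ near
$Q_j$ and the identity outside $B_j$. Put $F_j=F_{j-1}\circ\Phi$. Then (a)
holds. Since $F_{j-1}$ is uniformly continuous on $B_j$, we can achieve
\[
|F_j-F_{j-1}|<2^{-j}\epsilon\quad\text{on }\R^n .
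\]
Choose $\delta_j$ according to (b).

The limit satisfies $|f-F|<\epsilon$. Therefore it has values in $D$, and
$\dist(f(u),\partial D)\le\frac32\dist(F(u),\partial D)$, which tends to zero
for $u\to\infty$. So $f:\R^n\to D$ is a proper local diffeomorphism, hence a
covering. As $D$ is simply connected, $f$ is a diffeomorphism.
\end{proof}

\begin{corollary}[Prescribed boundary values]
\label{cor:boundary}
Let $n\ne4$, and let $F:[0,1]^n\to\R^n$ be continuous and injective, and a
smooth embedding in the interior. Then there is a homeomorphism $f$ of $[0,1]^n$
onto $F([0,1]^n)$ which equals $F$ on the boundary and is a smooth orthogonal
coordinate system in the interior. It can be chosen arbitrarily close to $F$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:domain}\,ii) with a small function $\epsilon$ that tends
to zero at the boundary, and extend $f$ by the boundary values of $F$. The
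extension is a continuous bijection of the cube onto $F([0,1]^n)$.
\end{proof}

\begin{remark}
Let $n=3$. If $f$ were a $C^2$-immersion of the closed cube, the six boundary
faces would meet at right angles and would be parametrized by curvature lines.
Corollary~\ref{cor:boundary} shows that these classical conditions only obstruct
regularity at the boundary. For the existence of boundary-fitted triply
orthogonal coordinates they are not needed.
\end{remark}

\appendix

\section{Embeddings and homeomorphisms of Euclidean space}
\label{sec:topology}

Here we collect the topological facts used in Section~\ref{sec:shape}. The last
two theorems are needed only for Theorem~\ref{thm:domain}\,ii) and its
corollary, and the last one is the only reason for excluding $n=4$ there.

\paragraph{Mapping degree.}

\begin{lemma}
\label{lem:degree}
Let $\Phi:B\to\R^n$ be continuous and injective on a box, and let
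$A\subset\inter B$ and $C\subset\Phi(\inter B)$ be compact. Every continuous map
$f$ which is sufficiently close to $\Phi$ on $B$ satisfies
$C\subset f(\inter B)$. If $f$ is moreover a smooth immersion, then it is
injective on $A$ and has the same orientation as $\Phi$.
\end{lemma}

\begin{proof}
We may assume that $A$ and $C$ are non-empty. The degree of $\Phi$ at the points
of $\Phi(\inter B)$ is $\pm1$, according to its orientation. If
$|f-\Phi|<\dist(C,\Phi(\partial B))$, the linear homotopy shows that $f$ has the
same degree at the points of $C$, so it covers them. If
$|f-\Phi|<\frac12\dist(\Phi(A),\Phi(\partial B))$, the same homotopy gives
$\deg(f,B,f(u))=\deg(\Phi,B,\Phi(u))$ for $u\in A$. For an immersion all
preimages count with the same sign. Hence $u$ is the only preimage of $f(u)$,
and this sign is the degree of $\Phi$.
\end{proof}

\paragraph{Extension of smooth embeddings.}

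The following is the disc theorem \cite{Pal60}. It is usually stated for closed
balls. An embedding of a box extends to a slightly larger smooth ball, so it
applies to boxes as well.

\begin{theorem}
\label{thm:disc}
Let $U\subset\R^n$ be open and connected, and let $F_1,F_2:B\to U$ be
orientation preserving smooth embeddings of a box. Then there is a compactly
supported diffeomorphism $\Phi$ of $U$ with $\Phi\circ F_1=F_2$.
\end{theorem}

\paragraph{Extension of embeddings close to the inclusion.}

\begin{theorem}[Edwards, Kirby]
\label{thm:deformation}
Let $U\subset\R^n$ be open and bounded, let $C\subset U$ be compact, and let
$\delta>0$. If a topological embedding $h:U\to\R^n$ is sufficiently close to the
inclusion, then there is a homeomorphism $\Phi$ of $\R^n$ with $\Phi=h$ on $C$,
$\Phi=\id$ outside $U$, and $|\Phi-\id|<\delta$.
\end{theorem}

This is a form of the deformation theorem \cite[Thm.~5.1]{EK71}. That theorem
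deforms $h$, inside a fixed compact subset of $U$, to an embedding $h_1$ which is
close to the inclusion and is the identity on $C$. One takes
$\Phi=h\circ h_1^{-1}$, extended by the identity.

\paragraph{Smoothing of homeomorphisms.}

\begin{theorem}
\label{thm:smoothing}
Let $U\subset\R^n$ be open and $n\ne4$. A homeomorphism of $U$ which is isotopic
to the identity through an isotopy with compact support is a uniform limit of
compactly supported diffeomorphisms of $U$.
\end{theorem}

For $n\le3$ this is due to Munkres \cite{Mun60}. For $n\ge5$ see M\"uller
\cite[Thm.~1 and Sect.~5]{Mul14}, whose proof builds on work of Munkres, Connell
and Bing.

\end{document}
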